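\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{coro}[teo]{Corollary}
\newtheorem{lem}[teo]{Lemma}

\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{exam}[teo]{Example}
\newtheorem{rem}[teo]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\m}{\mathfrak m}
\newcommand{\Sp}{\operatorname{Spec}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\Na}{\operatorname{Nash}_n(X)}
\newcommand{\Nn}{\overline{\operatorname{Nash}_n(X)}}
\newcommand{\sd}{\check{\sigma}}

\begin{document}

\title{A degree count for the higher Nash blowup\\ of a normal toric variety}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Duarte says that the higher Nash blowup of a singular normal toric variety is never an
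isomorphism, even after normalization. We give a short proof, valid in every characteristic, which consists
of computing one determinant and adding up the degrees of finitely many monomials. It uses no Gr\"obner
bases and no description of the blowup.
\end{abstract}

\section*{Introduction}

The Nash blowup of order $n$ of a variety $X$, as defined by T. Yasuda in \cite{Y}, is a modification
$\pi_n:\Na\to X$ that parameterizes the $n$th infinitesimal neighborhoods of the non-singular points together
with their limits. For $n=1$ it is the classical Nash blowup, which in characteristic zero modifies every
singular variety, by a theorem of A. Nobile \cite{No}. D. Duarte proved the corresponding statement for all
$n\geq1$ when $X$ is a normal toric variety in characteristic zero (\cite{D1}, Theorem 3.7 and Corollary 3.8).
Duarte and L. N\'u\~nez-Betancourt extended it to positive characteristic (\cite{DN2}, Theorem 2.12).

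\medskip
Both proofs rely on a theory of Gr\"obner bases for monomial subalgebras. They identify the fan of the
normalization of $\Na$ with a Gr\"obner fan, and then show by a case analysis that this fan is non-trivial.
Here we prove the theorem directly (Theorem \ref{t.main} and Corollary \ref{c.main}). Let $d=\dim X$ and
$N=\binom{n+d}{d}$. If the blowup is trivial, then near a fixed point of the torus a single set of $N$
monomials is a basis for the $n$-jets at all non-singular points. This determines the order of their product
along each invariant divisor. Adding these orders for $d$ independent divisors, we find a total so small that
the monomials must be those of degree at most $n$ in a polynomial ring.

\medskip
The first step is a form of an observation of B. Teissier, stated for all $n$ in \cite{DN1}, Lemma 2.4.
The determinant we use is a Wronskian of monomials; it appears in the description of the charts of $\Na$ by
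E. Ch\'avez-Mart\'inez, Duarte and A. Giles Flores \cite{CDG}. We prove both facts below. Our contribution is
the count in Lemma \ref{l.ray} and Theorem \ref{t.main}. The closest argument we know is the one for quotient
singularities in \cite{DN1}, Theorem 4.1. It also ends by comparing with a polynomial ring, but it rests on
the results on differential operators and differential powers of \cite{BJN}, where toric rings are treated as
well. Higher versions of Nobile's theorem have also been obtained for normal hypersurfaces \cite{D2,DN1}, for
toric curves \cite{CDG}, and by S. Saoji \cite{Sa} for varieties defined by homogeneous equations and for $n=2$.

\medskip
Section 1 contains the definitions and the two preliminary facts, and Section 2 the proof of the theorem.
Section 3 is a complement, not needed for that proof: it shows that the same determinant also gives
Duarte's description of the normalized blowup by a Gr\"obner fan.

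\section{Higher Nash blowup and monomial bases}

We work over an algebraically closed field $k$ of any characteristic. Varieties are irreducible, points are
closed, and $n\geq1$ is a fixed integer.

\subsection{Higher Nash blowup}

Let $X=\Sp R$ be a variety of dimension $d$ with non-singular locus $X_{sm}$, and put $N=\binom{n+d}{d}$.
For $p\in X_{sm}$ the algebra $R/\m_p^{n+1}$ has dimension $N$, and $p\mapsto[\Sp R/\m_p^{n+1}]$ is a morphism
$\delta_n$ from $X_{sm}$ to the Hilbert scheme $\Hilb_N(X)$.

\begin{defi}
(\cite{Y}, Definition 1.2) The variety $\Na$ is the reduced closure of the graph of $\delta_n$ in
$X\times\Hilb_N(X)$. We write $\pi_n:\Na\to X$ for the first projection and $\eta:\Nn\to\Na$ for the normalization.
\end{defi}

The map $\pi_n$ is proper, and it is an isomorphism over $X_{sm}$. The construction commutes with restriction
to open subsets (a special case of \cite{Y}, Theorem 2.1). Thus it makes sense for any variety, and the
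property that $\pi_n\circ\eta$ is an isomorphism is local on $X$.

\subsection{Monomial bases}\label{s.monomial}

Let $\sigma\subset\R^d$ be a rational polyhedral cone, strictly convex and $d$-dimensional. Put
$A=\sd\cap\Z^d$, $R=k[A]$ and $X=\Sp R$. The torus $\T=(k^*)^d$ has a fixed point $o\in X$, where all
non-constant monomials vanish. It lies in the closure of every orbit, because $t^w\cdot p\to o$ as $t\to0$
for any $p\in X$ and any lattice point $w$ in the interior of $\sigma$.

\begin{lem}\label{l.basis}
Suppose that $\pi_n\circ\eta$ is an isomorphism. Then there are a set $B\subset A$ with $N$ elements and an
open neighborhood $V$ of $o$ such that $\{x^b\mid b\in B\}$ is a basis of $R/\m_p^{n+1}$ for every
$p\in V\cap X_{sm}$.
\end{lem}
\begin{proof}
The composition $X\cong\Nn\to\Na\to\Hilb_N(X)$ extends $\delta_n$. By the definition of the Hilbert scheme,
it corresponds to a quotient $E$ of $R\otimes_kR$ that is locally free of rank $N$ over the first factor,
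and whose fiber at $p\in X_{sm}$ is $R/\m_p^{n+1}$. The elements $1\otimes x^a$, $a\in A$, generate $E$.
Choose $N$ of them that form a basis of the fiber at $o$. They form a basis of every fiber in a
neighborhood of $o$.
\end{proof}

Such bases are detected by a determinant. For a finite set $B\subset\Z^d$, let $s(B)$ be the sum of its
elements. Write $|\alpha|=\alpha_1+\cdots+\alpha_d$ and
$$\Delta=\{\alpha\in\Z_{\geq0}^d\mid |\alpha|\leq n\}.$$
This set has $N$ elements and, by symmetry, $s(\Delta)=(c,\ldots,c)$ for some integer $c$.

For $p\in\T$, the products $(x-p)^\alpha$ with $\alpha\in\Delta$ form a basis of the local ring at $p$ modulo
$\m_p^{n+1}$. By the binomial series,
$$x^b\equiv\sum_{\alpha\in\Delta}\binom{b}{\alpha}p^{b-\alpha}(x-p)^\alpha \pmod{\m_p^{n+1}},
\qquad\text{where }\binom{b}{\alpha}=\prod_{i=1}^d\binom{b_i}{\alpha_i}\in\Z.$$
So, if $B$ has $N$ elements, the monomials $x^b$, $b\in B$, form a basis modulo $\m_p^{n+1}$ exactly when
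\begin{equation}\label{e.W}
W_B:=\det\left(\binom{b}{\alpha}x^{b-\alpha}\right)_{b\in B,\ \alpha\in\Delta}=\lambda_B\,x^{s(B)-s(\Delta)}
\end{equation}
does not vanish at $p$. Here $\lambda_B\in k$ is the determinant of the binomial coefficients, and the equality
is obtained by factoring $x^b$ out of row $b$ and $x^{-\alpha}$ out of column $\alpha$.

If $b_1\geq0$ for all $b\in B$, the same expansion and the same criterion hold at every point of
$k\times(k^*)^{d-1}$. Indeed, $\binom{b}{\alpha}=0$ when $\alpha_1>b_1$, so no negative power of $x_1$ occurs
in the matrix.

\section{Nobile's theorem in higher order}

We keep the notation of Section \ref{s.monomial}. Each ray of $\sigma$ imposes one linear condition on $s(B)$.

\begin{lem}\label{l.ray}
Let $B$ be as in Lemma \ref{l.basis}, and let $v$ be the primitive generator of a ray of $\sigma$.
Then $v\cdot s(B)=c$.
\end{lem}
\begin{proof}
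Choose coordinates on the lattice so that $v=(1,0,\ldots,0)$. The open subset of $X$ associated to the ray is
then $k\times(k^*)^{d-1}$, which is non-singular, and $b_1\geq0$ for all $b\in B$. The orbit
$\{0\}\times(k^*)^{d-1}$ has $o$ in its closure, so it contains a point $p\in V$. Thus $W_B$ is regular and
non-zero at a point where $x_1=0$. Hence the exponent of $x_1$ in (\ref{e.W}), which is $v\cdot s(B)-c$, is zero.
\end{proof}

An example shows why a singular variety cannot meet these conditions.

\begin{exam}
The $A_m$-singularity, $m\geq1$, has coordinate ring $k[y^{m+1},yz,z^{m+1}]$, and the two rays of its cone
read off the exponents of $y$ and $z$. For $n=2$ we have $N=6$ and $c=4$, so the lemma asks for six distinct
monomials whose product is $y^4z^4$. In $k[y,z]$ the only solution is $1,y,z,y^2,yz,z^2$, and our ring contains
neither $y$ nor $z$.
\end{exam}

\begin{teo}\label{t.main}
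Let $X$ be a normal toric variety and let $n\geq1$. If $\pi_n\circ\eta:\Nn\to X$ is an isomorphism, then $X$ is
non-singular.
\end{teo}
\begin{proof}
Assume first that $X=\Sp k[A]$ is as in Section \ref{s.monomial}, and take $B$ from Lemma \ref{l.basis}.
Since $\sigma$ has dimension $d$, it has $d$ rays whose primitive generators $v_1,\ldots,v_d$ are linearly
independent. They define an injective homomorphism of semigroups
$$L:A\to\Z_{\geq0}^d,\qquad a\mapsto(v_1\cdot a,\ldots,v_d\cdot a).$$
By Lemma \ref{l.ray}, $s(L(B))=(c,\ldots,c)=s(\Delta)$. In particular,
$$\sum_{\beta\in L(B)}|\beta|=\sum_{\alpha\in\Delta}|\alpha|.$$
Both $L(B)$ and $\Delta$ consist of $N$ points of $\Z_{\geq0}^d$, and a point outside $\Delta$ has larger degree
than every point of $\Delta$. Therefore $L(B)=\Delta$. As $n\geq1$, the image of $L$ contains the unit vectors.
So $L$ is an isomorphism and $X\cong k^d$.

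In general, $X$ is covered by open sets of the form $Y\times(k^*)^r$, where $Y$ is the toric variety of a
full-dimensional cone $\tau$. The variety $Y\times k^r$ is covered by translates of $Y\times(k^*)^r$, so it
also satisfies the hypothesis, which is local. It is defined by the full-dimensional cone
$\tau\times\R_{\geq0}^r$, so it is non-singular by the first case. Hence so is $Y\times(k^*)^r$.
\end{proof}

\begin{coro}\label{c.main}
For a normal toric variety $X$ and any $n\geq1$, the following are equivalent:
\begin{itemize}
\item[(i)] $X$ is non-singular;
\item[(ii)] $\pi_n$ is an isomorphism;
\item[(iii)] $\pi_n\circ\eta$ is an isomorphism.
\end{itemize}
\end{coro}
\begin{proof}
Since $\pi_n$ is an isomorphism over $X_{sm}$, (i) implies (ii). If (ii) holds, then $\Na$ is normal, so $\eta$
is an isomorphism and (iii) holds. Theorem \ref{t.main} says that (iii) implies (i).
\end{proof}

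\begin{rem}
Normality enters in Lemma \ref{l.ray}, where $X$ must be non-singular along the orbits of codimension one.
It cannot be dropped in positive characteristic: for the cusp in characteristic two, every $\pi_n$ is an
isomorphism (\cite{No,Y}; see also \cite{DN1}, Section 2).
\end{rem}

\section{The Gr\"obner fan}

We return to the setting of Section \ref{s.monomial} and deduce Theorem 2.10 of \cite{D1} from (\ref{e.W}).
The first half of the argument is close to \cite{CDG}, and the second is the usual passage from a state
polytope to a Gr\"obner fan (cf. \cite{St}, Chapter 2).

Let $J_n=\m_{\mathbf 1}^{n+1}\subset R$, where $\mathbf 1$ is the identity of $\T$. For $w\in\sigma$, the initial
form of an element of $R$ is the sum of its terms whose exponent $a$ maximizes $w\cdot a$. The initial forms of
the elements of $J_n$ span an ideal $\ini_w(J_n)$. The \textit{Gr\"obner fan} of $J_n$ consists of the closures
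of the sets $\{w'\in\sigma\mid\ini_{w'}(J_n)=\ini_w(J_n)\}$.

From now on $B$ runs over all subsets of $A$ with $N$ elements, each with a fixed ordering. An ideal
$I\subset R$ of colength $N$ is determined by its \textit{Pl\"ucker coordinates}: the elements
$\bigwedge_{b\in B}x^b$ of the line $\bigwedge^N(R/I)$, viewed as scalars up to a common factor.
By (\ref{e.W}), the coordinates of $\m_p^{n+1}$ for $p\in\T$ are $\lambda_B\,p^{s(B)}$. Let $\mathfrak a$ be the
ideal generated by the monomials $x^{s(B)}$ with $\lambda_B\neq0$, and let $P$ be the convex hull of their
exponents. For $a\in A$, the monomial $x^a$ is a unit modulo $J_n$, so $\lambda_B\neq0$ implies
$\lambda_{B+a}\neq0$. Since $s(B+a)=s(B)+Na$, we get $P+\sd=P$; that is, $P$ is the Newton polyhedron of
$\mathfrak a$.

\begin{teo}
$\Nn$ is the toric variety of the normal fan of $P$, and this fan is the Gr\"obner fan of $J_n$.
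\end{teo}
\begin{proof}
On $\Na$ the Pl\"ucker coordinates are sections that generate a line bundle, and over the dense open set $\T$
they are proportional to $\lambda_Bx^{s(B)}$. So $x^{s(B)}$ generates the pullback of $\mathfrak a$ wherever
the coordinate of index $B$ is non-zero. This gives a proper birational morphism from $\Na$ to the blowup of
$\mathfrak a$. The image of a point $(p,[Z])$ determines $p$ and the Pl\"ucker coordinates of $Z$, so the morphism
is injective, hence finite. The two varieties therefore have the same normalization. The first claim follows,
because the normalized blowup of a monomial ideal is the toric variety of the normal fan of its Newton
polyhedron (\cite{KKMS}, Chapter I, \S2).

Now fix $w\in\sigma$. Filter $Q=R/J_n$ by the subspaces $Q_r$ spanned by the $x^a$ with $w\cdot a\leq r$.
The associated graded space is $R/\ini_w(J_n)$. If $\lambda_B\neq0$, then
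$$\#\{b\in B\mid w\cdot b\leq r\}\leq\dim Q_r\quad\text{for all }r,$$
with equality for all $r$ exactly when $B$ gives a basis of the graded space. Monomial bases of the graded space
exist, and they are bases of $Q$. So they are given precisely by the sets $B$ that minimize $w\cdot s(B)$
subject to $\lambda_B\neq0$. The transition matrix between two of them in $Q$ is block triangular, so its
determinant is unchanged on passing to the graded space.

Let $P_w$ be the face of $P$ on which $w$ is minimal. We have shown that the Pl\"ucker coordinate of
$\ini_w(J_n)$ of index $B$ is $\lambda_B$ if $s(B)\in P_w$, and zero otherwise. Conversely, $P_w$ is the convex
hull of the points $s(B)$ for which this coordinate is non-zero. Thus $\ini_w(J_n)=\ini_{w'}(J_n)$ if and only
if $P_w=P_{w'}$, which is the second claim.
\end{proof}

\end{document}
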